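\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Hb}{\overline H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title[Optimal rates for nonconvex viscous Hamilton--Jacobi equations]{Optimal convergence rates for periodic homogenization of nonconvex viscous Hamilton--Jacobi equations in one dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the optimal rate of periodic homogenization for
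\[
u^\ep_t+H\left(\frac x\ep,u^\ep_x\right)=\ep\, a\left(\frac x\ep,u^\ep_x\right)u^\ep_{xx}+f(x,t)\qquad\text{in }\R\times(0,1],
\]
with Lipschitz initial datum and Lipschitz source, and with no convexity assumption. Let $k\in\{2,3,\dots,\infty\}$ be the largest order of contact between the graph of the effective Hamiltonian $\Hb$ and its tangent lines. We prove that
\[
|u^\ep-u|\le C\ep^{\frac{k}{2k-1}},
\]
and that the exponent is optimal for every smooth pair $(a,H)$. Simple inflection points thus give the rate $\ep^{3/5}$. For analytic coefficients, the classical rate $\sqrt\ep$ is optimal only when $\Hb$ is affine. These results appear to be new even for the vanishing viscosity limit.

For $f=0$, we show that the exponent is still attained for every even $k\ge4$, and that a single inflection point excludes any rate better than $\ep^{2/3}$. The main tool is a substitute for Ole\u{\i}nik's one-sided inequality that holds for nonconvex Hamiltonians.
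\end{abstract}

\maketitle

\section{Introduction}

For $\ep\in(0,1]$, let $u^\ep$ be a viscosity solution of
\begin{equation}\label{eq:ep}
\begin{cases}
u^\ep_t+H\left(\frac x\ep,u^\ep_x\right)=\ep\, a\left(\frac x\ep,u^\ep_x\right)u^\ep_{xx}+f(x,t)\qquad&\text{in }\R\times(0,1],\\
u^\ep(x,0)=g(x)&\text{on }\R.
\end{cases}
\end{equation}
Solutions are understood to be continuous, with $u^\ep-g$ bounded, and our estimates apply to every such solution. We make the following assumptions.
\begin{itemize}
\item[(A1)] The functions $a=a(y,p)>0$ and $H=H(y,p)$ are smooth, and $1$-periodic in $y$.
\item[(A2)] For each $p\in\R$ there is a number $\Hb(p)$ for which the cell problem
\begin{equation}\label{eq:cell}
-a(y,p+v_y)\,v_{yy}+H(y,p+v_y)=\Hb(p)
\end{equation}
has a smooth $1$-periodic solution.
\item[(A3)] The function $g$ is Lipschitz. The source $f$ is bounded, uniformly continuous and Lipschitz in $x$. Moreover, $\|g'\|_{L^\infty}+\|f_x\|_{L^\infty}\le L$.
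\end{itemize}
Condition (A2) holds if $\min_y|H(y,p)|\to\infty$ as $|p|\to\infty$ (Remark \ref{rmk:A2}). It also holds, with $\Hb=H$, if $H$ does not depend on $y$. Hence \eqref{eq:ep} includes the vanishing viscosity approximation.

As $\ep\to0$, $u^\ep$ converges to the viscosity solution $u$ of the effective problem
\begin{equation}\label{eq:eff}
u_t+\Hb(u_x)=f(x,t)\quad\text{in }\R\times(0,1],\qquad u(\cdot,0)=g;
\end{equation}
see \cite{Ev1}. We are interested in the size of $u^\ep-u$.

For general Hamiltonians the known rate is $O(\sqrt\ep)$. It is classical for vanishing viscosity \cite{CL}, and was established for homogenization by Qian, Sprekeler, Tran and Yu \cite{QSTY}, who also gave examples attaining it. See \cite{Jang} for forced curvature flow of graphs.

Faster rates have been obtained under convexity. For vanishing viscosity with uniformly convex $H$, the rate is $\ep|\log\ep|$ \cite{CD,CG}. Liu, Tran and Yu \cite{LTY} proved that the same rate holds in homogenization, with $f=0$, when $H=\frac12|p|^2+V(y)$. Qin \cite{Qin} extended this to a class of Hamiltonians with positive definite Hessian in $p$. Calderon, Chen, Chen, Park and Qi \cite{CCCPQ} found the sharp rates for $|p|^m/m+V(y)$, and asked which Hamiltonians have rates between $\sqrt\ep$ and $\ep|\log\ep|$.

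Much less is known without convexity. The closest result we know is that of Tang, Teng and Xin \cite{TTX}. They obtained fractional $L^1$ rates for viscous conservation laws with nonconvex flux, assuming that the entropy solution is piecewise smooth. We are not aware of any published bound better than $\sqrt\ep$, valid for all Lipschitz data, for a smooth $\Hb$ that is neither convex nor concave. This is so even in one dimension and without oscillations.

We show that in one dimension the rate is governed by a single integer. The function $\Hb$ is smooth (Lemma \ref{lem:cell}), so we can define
\[
k(p)=\inf\big\{j\ge2:\ \Hb^{(j)}(p)\ne0\big\}\in\{2,3,\dots,\infty\}.
\]
This is the order of contact of the graph of $\Hb$ with its tangent line at $p$. We read $\frac k{2k-1}$ as $\frac12$ when $k=\infty$.

\begin{theorem}\label{thm:upper}
Assume {\rm(A1)--(A3)}, and let $k=\sup_{|p|\le L}k(p)$. There is $C=C(a,H,L)$ such that, for all $\ep\in(0,1]$,
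\begin{equation}\label{eq:main}
|u^\ep(x,t)-u(x,t)|\le C\ep^{\frac k{2k-1}}\qquad\text{for all }(x,t)\in\R\times[0,1].
\end{equation}
\end{theorem}

The exponent cannot be improved for any choice of $a$ and $H$.

\begin{theorem}\label{thm:lower}
Assume {\rm(A1)--(A2)}. Let $|p_0|<L$ and $k=k(p_0)$.
\begin{enumerate}
\item If $k<\infty$, there is $c>0$ with the following property. For every small $\ep$ there are smooth $g,f$ satisfying {\rm(A3)} for which
\[
|u^\ep(x,1)-u(x,1)|\ge c\,\ep^{\frac k{2k-1}}\qquad\text{for all }x\in\R.
\]
\item If $k=\infty$, then for every $\mu>\frac12$ and every small $\ep$ there is $g$ satisfying {\rm(A3)}, with $f=0$, for which $\|u^\ep-u\|_{L^\infty}\ge\ep^{\mu}$.
\end{enumerate}
\end{theorem}

The two exponents agree unless the supremum in Theorem \ref{thm:upper} is attained only at $\pm L$. The next result concerns the equation without a source, and its data do not depend on $\ep$.

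\begin{theorem}\label{thm:nosource}
Assume {\rm(A1)--(A2)} and $f=0$.
\begin{enumerate}
\item Let $-L\le p_-<p_0<p_+\le L$ and $k=k(p_0)<\infty$. Suppose that the graph of $\Hb$ over $[p_-,p_+]$ lies above its tangent line at $p_0$ and meets this line at $p_\pm$. Then, for $g(x)=\max\{p_-x,p_+x\}$ and small $\ep$,
\[
\|u^\ep-u\|_{L^\infty}\ge c\,\ep^{\frac k{2k-1}}.
\]
\item Suppose that $k(p_*)$ is finite and odd for some $|p_*|<L$. Then there are $g$ satisfying {\rm(A3)} and a nonempty open set $\mathcal O$, on which $u$ is smooth, such that
\[
\liminf_{\ep\to0}\ep^{-2/3}|u^\ep(x,t)-u(x,t)|>0\qquad\text{for all }(x,t)\in\mathcal O .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The optimal exponents are $\frac23,\frac35,\frac47,\dots$, with limit $\frac12$. The first occurs when $\Hb''$ does not vanish. In that case, the loss relative to \cite{LTY} is caused by the source, which is only Lipschitz. The second occurs when $\Hb''$ has zeros and all of them are simple.

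If $a$ and $H$ are real analytic, so is $\Hb$. Then either $\Hb$ is affine, or \eqref{eq:main} improves on $\sqrt\ep$ by a power of $\ep$. The second alternative holds, for example, for the forced curvature flow of graphs, where $a=(1+p^2)^{-1}$ and $H=c(y)\sqrt{1+p^2}$ with $c>0$ analytic.

For even $k\ge4$, the Hamiltonian $p^k(1-p^2)$ satisfies the hypothesis of Theorem \ref{thm:nosource}(1) with $L=1$, and its largest order of contact is $k$. So \eqref{eq:main} is sharp for these $k$ even when $f=0$. For odd $k$ and $f=0$ we do not know the optimal exponent. For simple inflection points, our results place it in $[\frac35,\frac23]$.
\end{remark}

\begin{remark}
Theorem \ref{thm:upper} has no direct analogue in dimension $n\ge2$. Consider
\[
u^\ep_t+H(Du^\ep)=\ep\Delta u^\ep,\qquad H(p)=(|p|^2-1)^2(|p|^2-4)^2,\qquad g(x)=2|x|.
\]
On every line, $H$ is a polynomial of degree $8$, so all orders of contact are at most $8$. The limit is $u=g$. Since $\Delta|x|=(n-1)/|x|$, the function $\max\{2|x|,\,|x|+\sqrt{2\ep t}\}$ is a subsolution of the viscous equation. Therefore $u^\ep(0,t)-u(0,t)\ge\sqrt{2\ep t}$.
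\end{remark}

\begin{remark}
We describe the proof of Theorem \ref{thm:upper}, first without oscillations. Write $w=u^\ep_x$.
\begin{itemize}
\item[1.] By the adjoint method of Evans \cite{Ev2} (see also \cite{Tr}), it suffices to bound the integral of $|w_x|$ along the backward stochastic characteristics. The standard estimate for $w_x^2$ gives $\ep^{-1/2}$ for this integral, hence the rate $\sqrt\ep$.
\item[2.] For convex $H$ one can use Ole\u{\i}nik's inequality $(H'(w))_x\le1/t$; see \cite{Ol,Ho}. It fails for nonconvex $H$. What survives is that characteristics do not cross. Their mean velocity $b$ over a time $\tau$ therefore satisfies $b_x\le1/\tau$. Up to a bounded drift, $w$ is a martingale along characteristics, and this controls $H'(w)-b$. The outcome is the weak $L^{3/2}$ bound \eqref{eq:weak} on the positive part of $(H'(w))_x$. It may be compared with the $BV$ regularity of $H'(w)$ for inviscid nonconvex conservation laws \cite{Ch,Ma}.
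\item[3.] The negative part is controlled by the positive part through a logarithmic identity. This step is related to the entropy estimates of \cite{CD,CG}.
\item[4.] Oscillations are removed by comparison with extremal equations. We use envelopes of corrected planes, as in \cite{CCCPQ}, as the penalization in a doubling of variables.
\end{itemize}
\end{remark}

\subsection*{Organization of the paper}
Section \ref{sec:prelim} treats the cell problem, the comparison with extremal equations and the adjoint method. The three theorems are proved in Section \ref{sec:proofs}. Theorem \ref{thm:upper} rests on Proposition \ref{prop:key}, whose proof occupies Section \ref{sec:key}. Unless stated otherwise, the positive constants $c,C$ depend only on $a$, $H$ and $L$.

\section{Preliminaries}\label{sec:prelim}

\subsection{The cell problem}
We normalize the solution $v(y,p)$ of \eqref{eq:cell} to have mean zero in $y$, and put $\psi(y,p)=p+v_y(y,p)$.

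\begin{lemma}\label{lem:cell}
The pair $(v(\cdot,p),\Hb(p))$ is unique and depends smoothly on $p$. The dependence is analytic if $a$ and $H$ are analytic. Moreover, $\psi_p>0$.
\end{lemma}

\begin{proof}
The difference of two solutions satisfies a linear elliptic equation with no zeroth order term and with a constant right-hand side. By the strong maximum principle, this constant and the difference both vanish. The same argument shows that the linearization of \eqref{eq:cell} with respect to $(v,\Hb)$ is injective. It has Fredholm index zero, so the implicit function theorem gives the dependence on $p$.

The function $\psi_p$ is periodic in $y$ and has mean one. Differentiating \eqref{eq:cell} gives
\[
a(y,\psi)\,(\psi_p)_y=m(y)\psi_p-\Hb'(p)
\]
with $m$ smooth. If $\Hb'(p)=0$, a zero of $\psi_p$ would force $\psi_p\equiv0$. If $\Hb'(p)\neq0$, then $(\psi_p)_y$ has the same nonzero sign at all zeros of $\psi_p$, and periodicity excludes such zeros.
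\end{proof}

\begin{remark}\label{rmk:A2}
For any solution of \eqref{eq:cell} we have $|\Hb(p)|\le\max_y|H(y,p)|$, and $H(y,\psi)=\Hb(p)$ at the extrema of $\psi$. If $\min_y|H(y,p)|\to\infty$ as $|p|\to\infty$, this bounds $\psi$ a priori. The continuity method along $sH(y,p)+(1-s)H(0,p)$ then yields (A2).
\end{remark}

The changes $u^\ep\mapsto-u^\ep$ and $x\mapsto-x$ preserve our assumptions. They replace $\Hb(p)$ by $-\Hb(-p)$ and by $\Hb(-p)$, respectively. We use these symmetries freely.

\subsection{Comparison with extremal equations}
By Lemma \ref{lem:cell}, there are $0<\lambda\le\Lambda$ such that
\begin{equation}\label{eq:lambda}
\lambda\le a(y,\psi(y,p))\,\psi_p(y,p)^2\le\Lambda\qquad\text{for }y\in\R,\ |p|\le L+2.
\end{equation}
With $q_\pm=\max\{\pm q,0\}$, define
\[
\cM^+(q)=\Lambda q_+-\lambda q_-,\qquad \cM^-(q)=\lambda q_+-\Lambda q_- .
\]
Let $0\le t_1<1$. Let $z$ be continuous on $\R\times[t_1,1]$ and $(L+1)$-Lipschitz in $x$. We call $z$ an \emph{upper barrier} if, at every point with $t>t_1$, it is locally touched from above by a $C^{2,1}$ function $\phi$ that satisfies
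\[
\phi_t+\Hb(\phi_x)\ge\ep\cM^+(\phi_{xx})+f
\]
at that point. We call $z$ a \emph{lower barrier} if it is similarly touched from below, with
\[
\phi_t+\Hb(\phi_x)\le\ep\cM^-(\phi_{xx})+f .
\]
For example, a maximum of finitely many $C^{2,1}$ functions is a lower barrier if each of them satisfies the last inequality wherever it realizes the maximum.

\begin{lemma}\label{lem:barrier}
If $z$ is an upper barrier and $u^\ep-z$ is bounded above, then
\[
u^\ep-z\le\sup_\R\,(u^\ep-z)(\cdot,t_1)+C\ep\qquad\text{on }\R\times[t_1,1].
\]
If $z$ is a lower barrier and $z-u^\ep$ is bounded above, the same estimate holds for $z-u^\ep$.
\end{lemma}

\begin{proof}
By symmetry it suffices to treat upper barriers. Multiply $v$ by a compactly supported cutoff in $p$ that equals one on $|p|\le L+3$, and keep the name $v$. Fix $m=1+\sup|v_{pp}|$ and set
\[
\Gamma(x,\xi)=\max_{p\in\R}\left\{p(x-\xi)+\ep v\left(\tfrac x\ep,p\right)-\tfrac12\ep mp^2\right\}.
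\]
The expression in braces is uniformly concave in $p$. Its maximizer is the unique solution of
\begin{equation}\label{eq:xi}
\xi=x+\ep v_p\left(\tfrac x\ep,p\right)-\ep mp .
\end{equation}
Thus $\Gamma$ is smooth and $\Gamma_\xi=-p$. Also, $\big|\Gamma-\frac{(x-\xi)^2}{2m\ep}\big|\le C\ep$.

For $\eta\in(0,1)$ and a constant $C_0$ to be chosen, the function
\[
u^\ep(x,t)-z(\xi,t)-\Gamma(x,\xi)-\eta\sqrt{1+\xi^2}-C_0(\ep+\eta)(t-t_1)
\]
attains its maximum at some point $(x,\xi,t)$. Suppose that $t>t_1$. Let $\phi$ touch $z$ from above at $(\xi,t)$ as in the definition, and put $\tilde\phi=\phi+\eta\sqrt{1+\xi^2}$. Let $p$ solve \eqref{eq:xi}. Maximality in $\xi$ gives $\tilde\phi_\xi=p$. Hence $|p|\le L+2$, and $|x-\xi|\le C\ep$ by \eqref{eq:xi}.

Keep $p$ fixed, and define $\xi(x')$ by \eqref{eq:xi} with $x'$ in place of $x$. The maximizer in $\Gamma(x',\xi(x'))$ is then $p$ for every $x'$. So, up to an additive constant, $u^\ep$ is touched from above at $(x,t)$ by
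\[
\Psi(x',t')=\tilde\phi(\xi(x'),t')+p\,(x'-\xi(x'))+\ep v\left(\tfrac{x'}\ep,p\right)+C_0(\ep+\eta)t'.
\]
We have $d\xi/dx'=\psi_p$, and $\tilde\phi_\xi=p$ at the touching point. There, with $\psi$ evaluated at $(x/\ep,p)$,
\[
\Psi_x=\psi,\qquad \ep\Psi_{xx}=\psi_y+\ep\,\psi_p^2\,\tilde\phi_{\xi\xi}.
\]
The subsolution property of $u^\ep$, together with \eqref{eq:cell} and \eqref{eq:lambda}, gives
\[
\phi_t+C_0(\ep+\eta)+\Hb(p)\le\ep\cM^+(\tilde\phi_{\xi\xi})+f(x,t).
\]
Replacing $\tilde\phi$ by $\phi$, $p$ by $\phi_\xi$, and $f(x,t)$ by $f(\xi,t)$ costs at most $C(\ep+\eta)$. For large $C_0$ this contradicts the inequality satisfied by $\phi$.

Hence $t=t_1$. Since $(L+1)|x-\xi|-\Gamma(x,\xi)\le C\ep$, the maximum is at most $\sup_\R(u^\ep-z)(\cdot,t_1)+C\ep$. We conclude by restricting to the diagonal $\xi=x$ and letting $\eta\to0$.
\end{proof}

\subsection{The adjoint method}\label{subsec:adjoint}
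In this subsection, $g$ and $f$ satisfy (A3) and are smooth, with bounded derivatives of all positive orders. Let $S$ be a mollification of $\cM^+$ such that
\[
S''\ge0,\qquad\lambda\le S'\le\Lambda,\qquad\cM^+\le S\le\cM^++1.
\]
Let $a_*:\R\to[\lambda,\Lambda]$ be smooth. For $\theta\in[0,1]$ and $\nu\in(0,1]$, let $z=z^{\theta,\nu}$ solve
\begin{equation}\label{eq:z}
z_t+\Hb(z_x)=\nu\big[(1-\theta)S(z_{xx})+\theta a_*(z_x)z_{xx}\big]+f,\qquad z(\cdot,0)=g.
\end{equation}
The maximum principle gives $|z_x|\le L$. The equation is uniformly parabolic and convex in $z_{xx}$. It therefore has a unique smooth solution with bounded derivatives of all positive orders \cite[Chapter XIV]{Li}, and this solution is differentiable in $(\theta,\nu)$. These derivative bounds serve only to justify the computations. Our constants depend neither on them nor on the derivatives of $a_*$.

Write
\[
w=z_x,\qquad q=z_{xx},\qquad\beta=\Hb'(w),\qquad\alpha=\nu\big[(1-\theta)S'(q)+\theta a_*(w)\big].
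\]
Then $\lambda\nu\le\alpha\le\Lambda\nu$. The linearization of \eqref{eq:z} is
\[
\cG\phi=\alpha\phi_{xx}-\big(\beta-\nu\theta a_*'(w)q\big)\phi_x-\phi_t .
\]
It satisfies
\begin{equation}\label{eq:rules}
\cG w=-f_x,\qquad \cG F(\phi)=F'(\phi)\,\cG\phi+\alpha F''(\phi)\phi_x^2,
\end{equation}
and $\cG(\phi_1\phi_2)=\phi_1\cG\phi_2+\phi_2\cG\phi_1+2\alpha(\phi_1)_x(\phi_2)_x$.

Fix $(x_0,t_0)\in\R\times(0,1]$. Let $\sigma\ge0$ be the solution of $\cG^*\sigma=0$ for $t<t_0$ with $\sigma(\cdot,t_0)=\delta_{x_0}$. Each $\sigma(\cdot,t)$ is a probability density. We write
\[
\av{\phi}=\int_0^{t_0}\!\!\int_\R\phi\,\sigma\,dx\,dt,
\]
so that $\av1\le1$. If $\phi$ is smooth and bounded, with bounded derivatives, then
\begin{equation}\label{eq:dual}
\av{\cG\phi}=\int_\R\phi(x,0)\sigma(x,0)\,dx-\phi(x_0,t_0),\qquad\text{hence}\qquad|\av{\cG\phi}|\le2\|\phi\|_{L^\infty}.
\end{equation}
Applying \eqref{eq:dual} to the derivatives of $z$ in the parameters, we find
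\begin{equation}\label{eq:param}
\partial_\theta z^{\theta,\nu}(x_0,t_0)=\nu\av{a_*(w)q-S(q)},\qquad
\partial_\nu z^{1,\nu}(x_0,t_0)=\av{a_*(w)q}.
\end{equation}
All estimates below are uniform in $(x_0,t_0)$. The first is a localized form of the basic estimate of \cite{Ev2}.

\begin{lemma}\label{lem:energy}
For every interval $I$, we have $\av{\alpha q^2\one_{\{w\in I\}}}\le C|I|$. Consequently,
\begin{equation}\label{eq:crude}
\av{|q|\one_{\{w\in I\}}}\le C\sqrt{|I|/\nu}.
\end{equation}
\end{lemma}

\begin{proof}
Choose a smooth $F$ with $F''\ge\one_I$, $|F'|\le2|I|$ and $F(0)=0$. By \eqref{eq:rules}, $\cG F(w)=\alpha F''(w)q^2-F'(w)f_x$. Since $|F(w)|\le2L|I|$, the first claim follows from \eqref{eq:dual}. The second follows by the Cauchy--Schwarz inequality.
\end{proof}

\section{Proof of Theorems \ref{thm:upper}, \ref{thm:lower} and \ref{thm:nosource}}\label{sec:proofs}

The bound \eqref{eq:crude} can be improved on intervals where $\Hb$ is curved. For an interval $I$, let $jI$ be the concentric interval that is $j$ times as long. Fix $K\ge1$. We call an interval $I$ of length $d\le1$ \emph{regular with curvature $h>0$} if $a_*$ is constant on $3I$ and
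\[
h\le|\Hb''|\le Kh,\qquad|\Hb'''|\le\frac{Kh}d\qquad\text{on }3I .
\]

\begin{proposition}\label{prop:key}
In the setting of Subsection \ref{subsec:adjoint}, let $I$ be a regular interval of length $d$ and curvature $h$. The following estimates hold with $C=C(K,L,\lambda,\Lambda)$.
\begin{enumerate}
\item For every $\theta\in[0,1]$,
\[
\av{|q|\,\one_{\{w\in I,\ \Hb''(w)q>0\}}}\le C(h\nu)^{-1/3}.
\]
\item If $\theta=1$ and $h^2d^3\ge\nu/K$, then
\[
\av{|q|\,\one_{\{w\in I\}}}\le C(h\nu)^{-1/3}.
\]
\end{enumerate}
\end{proposition}

Part (1) concerns the region where characteristics spread out, and it allows a diffusion that is nonlinear in $q$. Part (2) also covers the region where they are compressed, but it requires linear diffusion. We prove the proposition in Section \ref{sec:key}.

\subsection{Proof of Theorem \ref{thm:upper}}
By symmetry it is enough to bound $u^\ep-u$ from above. Mollify $g$ and $f$ so that they change by at most $\ep$ in the supremum norm and still satisfy (A3). Let $z^{\theta,\nu}$ solve \eqref{eq:z} with the mollified data, and let $\tilde u$ solve \eqref{eq:eff} with the same data. Then $|u-\tilde u|\le2\ep$, and $z^{1,\nu}\to\tilde u$ as $\nu\to0$. Moreover, $z^{0,\ep}+\ep t$ is an upper barrier. Lemma \ref{lem:barrier} therefore gives, at any point $(x_0,t_0)$,
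\begin{equation}\label{eq:path}
u^\ep-u\le C\ep+\int_0^1|\partial_\theta z^{\theta,\ep}|\,d\theta+\int_0^\ep|\partial_\nu z^{1,\nu}|\,d\nu .
\end{equation}
For any choice of $a_*$, \eqref{eq:param} and \eqref{eq:crude} with $I=[-L,L]$ bound the right-hand side by $C\sqrt\ep$. This proves the theorem for $k=\infty$, and also for $\ep$ bounded away from zero. From now on let $k<\infty$, let $\ep$ be small, and put
\[
\delta=\ep^{\frac1{2k-1}}.
\]

\medskip\noindent{\bf Step 1: Decomposition of the range of slopes.}
The set $Z$ of zeros of $\Hb''$ in $[-L,L]$ is finite, and each zero has order at most $k-2$. Let $D(p)=\min\{1,\operatorname{dist}(p,Z)\}$, with $D\equiv1$ if $Z$ is empty. By Taylor's formula, there is $L'>L$ such that
\begin{equation}\label{eq:type}
|\Hb''|\ge cD^{k-2},\qquad D\,|\Hb'''|\le C|\Hb''|\qquad\text{on }[-L',L'].
\end{equation}
Choose $a_*$ so that, on $[-L',L']\cap\{D\ge\delta/2\}$,
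\[
a_*=\lambda\ \text{ where }\Hb''>0,\qquad a_*=\Lambda\ \text{ where }\Hb''<0 .
\]
Cover $[-L,L]\cap\{D\ge\delta\}$ by Whitney intervals $I_j$ with these properties: $3I_j\subset[-L',L']\cap\{D\ge\delta/2\}$; the length $d_j\le1$ of $I_j$ is comparable to $D$ on $3I_j$; and each dyadic range of lengths contains at most $C$ of the intervals. By \eqref{eq:type}, $I_j$ is regular, with $K$ depending only on $\Hb$ and $L$, and with curvature $h_j\ge cd_j^{k-2}$. As $d_j\ge c\delta$,
\begin{equation}\label{eq:sum}
h_j^2d_j^3\ge c\,\delta^{2k-1}=c\,\ep,\qquad\sum_jh_j^{-1/3}\le C\delta^{-\frac{k-2}3}.
\end{equation}
Here the sum is geometric if $k\ge3$. If $k=2$, then $Z$ is empty and there are at most $C$ terms. We enlarge $K$ so that $h_j^2d_j^3\ge\ep/K$.

The rest of $[-L,L]$ lies in at most $C$ intervals of length $2\delta$. By \eqref{eq:crude},
\begin{equation}\label{eq:core}
\av{|q|\one_{\{D(w)<\delta\}}}\le C\sqrt{\delta/\nu}.
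\end{equation}

\medskip\noindent{\bf Step 2: From extremal to linear diffusion.}
Suppose that $D(w)\ge\delta$ and $\Hb''(w)q\le0$. Our choice of $a_*$ then gives $a_*(w)q=\cM^+(q)$. Hence
\[
|a_*(w)q-S(q)|\le1+\Lambda|q|\one_{\{D(w)<\delta\}}+\Lambda\sum_j|q|\one_{\{w\in I_j,\ \Hb''(w)q>0\}}.
\]
By \eqref{eq:param}, Proposition \ref{prop:key}(1), \eqref{eq:sum} and \eqref{eq:core},
\[
|\partial_\theta z^{\theta,\ep}|\le C\left(\ep+\sqrt{\ep\delta}+\ep^{2/3}\delta^{-\frac{k-2}3}\right).
\]

\medskip\noindent{\bf Step 3: Removing the linear diffusion.}
For $\nu\le\ep$, Proposition \ref{prop:key}(2) applies to every $I_j$. Thus
\[
|\partial_\nu z^{1,\nu}|\le\Lambda\av{|q|}\le C\left(\sqrt{\delta/\nu}+\nu^{-1/3}\delta^{-\frac{k-2}3}\right).
\]
We integrate and insert Steps 2 and 3 into \eqref{eq:path}. Since
\[
\sqrt{\ep\delta}=\ep^{2/3}\delta^{-\frac{k-2}3}=\ep^{\frac k{2k-1}},
\]
we obtain \eqref{eq:main}.\qed

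\subsection{Proof of Theorem \ref{thm:lower}}
For the lower bounds we use the notation
\[
H_p(r)=\Hb(p+r)-\Hb(p)-\Hb'(p)r,
\]
and we work in the moving frame
\begin{equation}\label{eq:frame}
\ell(x,t)=p_0x-\Hb(p_0)t,\qquad y=x-\Hb'(p_0)t .
\end{equation}
If $z=\ell+\zeta(y,t)$, then $z_t+\Hb(z_x)=\zeta_t+H_{p_0}(\zeta_y)$. Constants may now depend on the chosen slopes.

\medskip\noindent{\bf Part (1).}
By symmetry we may assume that $H_{p_0}(r)=\kappa r^k+O(|r|^{k+1})$ with $\kappa>0$. Choose a smooth $1$-periodic function $\varphi$ such that $P=\kappa(\varphi')^k$ satisfies
\[
\lambda\int_0^1P_+>\Lambda\int_0^1P_- .
\]
For even $k$, any nonconstant $\varphi$ will do. For odd $k$, take $\varphi'$ to be a narrow bump of height one minus its mean.

The function $\mu\mapsto\int_0^1(\cM^-)^{-1}(\mu-P)$ is continuous, negative at $\mu=0$, and tends to $+\infty$. It therefore vanishes at some $\mu>0$. For this $\mu$ there is a periodic $\xi\in C^2$ with
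\[
\cM^-(\xi'')=\mu-P .
\]

Let $R$ be large and $\eta$ small. Define $\delta$ and $\rho$ by $R\delta^{2k-1}=\eta\ep$ and $\rho=R\delta^k$, and set
\[
u=\ell+\delta\rho\,\varphi(y/\rho),\qquad f=H_{p_0}\big(\delta\varphi'(y/\rho)\big),\qquad g=u(\cdot,0).
\]
Then $u$ solves \eqref{eq:eff}. We have $|g'|\le|p_0|+C\delta$ and $|f_x|\le C/R$. So (A3) holds if $R$ is fixed large enough and $\ep$ is small.

Consider
\[
z=\ell+\tfrac12\mu\delta^kt+\eta\delta\rho\,\xi(y/\rho).
\]
Since $\ep\eta\delta/\rho=\eta^{-1}\cdot\eta^2\ep\delta/\rho$ and $\rho\,\delta^{k-1}=\eta\ep$, we have $\ep\eta\delta/\rho=\delta^k$. Therefore $\ep\cM^-(z_{xx})=\delta^k(\mu-P(y/\rho))$. Also, $f=\delta^kP(y/\rho)+O(\delta^{k+1})$. It follows that
\[
z_t+\Hb(z_x)-\ep\cM^-(z_{xx})-f\le\left(-\tfrac12\mu+C\eta^k+C\delta\right)\delta^k\le0,
\]
once $\eta$ is fixed small and $\ep$ is small. Thus $z$ is a lower barrier, and $z(\cdot,0)\le g+C\delta\rho$. By Lemma \ref{lem:barrier},
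\[
u^\ep(x,1)-u(x,1)\ge\tfrac12\mu\delta^k-C\delta\rho-C\ep\ge c\,\ep^{\frac k{2k-1}}\qquad\text{for all }x.
\]

\medskip\noindent{\bf Part (2).}
For each $j\ge3$ we have $|H_{p_0}(r)|\le C_j|r|^j$ for $|r|\le1$. Take $g=p_0x+\delta|x|$ with $\delta$ small. By comparison, $u\le\ell+\delta|y|+C_j\delta^jt$.

Let $\Theta$ solve $\Theta_t=\lambda\ep\Theta_{yy}$ with $\Theta(y,0)=|y|$. It is convex and $1$-Lipschitz in $y$, so $\ell+\delta\Theta-C_j\delta^jt$ is a lower barrier. At $y=0$ and $t=1$, Lemma \ref{lem:barrier} gives
\[
u^\ep-u\ge c\,\delta\sqrt\ep-2C_j\delta^j-C\ep .
\]
If $\delta$ is a small multiple of $\ep^{1/(2j-2)}$, this is at least $c_j\ep^{j/(2j-2)}$ for small $\ep$. The exponent tends to $\frac12$ as $j\to\infty$.\qed

\subsection{Proof of Theorem \ref{thm:nosource}}
\mbox{}

\medskip\noindent{\bf Part (1).}
We use the frame \eqref{eq:frame}. Let $r_\pm=p_\pm-p_0$ and $r=\min\{|r_-|,r_+\}$. We have $H_{p_0}\ge0$ on $[r_-,r_+]$ and $H_{p_0}(r_\pm)=0$. Hence $u=\ell+\max\{r_-y,r_+y\}$.

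Let $\delta^{2k-1}=\eta\ep$ and $\rho=\delta^k$. Choose a smooth $\zeta$ with $\zeta(0)=\zeta'(0)=0$, $|\zeta'|\le2\delta$, and $\zeta''=\delta/\rho$ on $[-\rho,\rho]$. Put
\[
z=\ell+\max\left\{r_-y,\ r_+y,\ \tfrac12r\rho t+\zeta(y)\right\}.
\]
For $\delta<r/4$, the third function can realize the maximum only where $|y|\le\rho$. There, for small $\eta$,
\[
\tfrac12r\rho+H_{p_0}(\zeta')\le C\delta^k\le\frac\lambda\eta\,\delta^k=\ep\lambda\zeta''.
\]
So $z$ is a lower barrier, and $z(\cdot,0)=g$. At $y=0$ and $t=1$, Lemma \ref{lem:barrier} yields $u^\ep-u\ge\frac12r\rho-C\ep$, which is the claim.

\medskip\noindent{\bf Part (2).}
We construct a curved shock that emits characteristics tangentially.

\medskip\noindent{\bf Step 1: Choice of slopes.}
Let $m=k(p_*)$. By symmetry we may assume that $\Hb^{(m)}(p_*)>0$. The polynomial $r^m-1-m(r-1)$ has a double root at $1$ and a simple root $r_1<-1$, and it is positive between them. Rescaling near $p_*$, we find $p_0\in(p_*,L)$ with the following property. For $p$ near $p_0$, we have $\Hb''(p)>0$, and the tangent line at $p$ crosses the graph of $\Hb$ at a point $\hat p\in(-L,p_*)$. This point depends smoothly on $p$, and
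\begin{equation}\label{eq:chord}
H_p(\hat p-p)=0,\qquad H_p\ge0\ \text{ on }[\hat p-p,0],\qquad\Hb'(\hat p)>\Hb'(p).
\end{equation}
For a small fixed $\kappa>0$, put
\[
p(t)=p_0-\kappa t,\qquad\gamma(t)=\int_0^t\Hb'(p(s))\,ds,\qquad y=x-\gamma(t).
\]
The curve $\gamma$ is strictly concave.

\medskip\noindent{\bf Step 2: The limit solution.}
The characteristic through $(\gamma(t),t)$ that carries the slope $\hat p(t)$ starts at $\gamma(t)-t\Hb'(\hat p(t))$. By \eqref{eq:chord}, the $t$-derivative of this starting point is negative and bounded away from zero for small $\kappa$. We can therefore prescribe these slopes at $t=0$ and extend them to a datum whose second derivative is $O(\kappa)$. For small $\kappa$ we obtain a smooth solution $u_1$ of $u_t+\Hb(u_x)=0$ on $\R\times[0,1]$ such that
\[
(u_1)_x(\gamma(t),t)=\hat p(t),\qquad|(u_1)_x-\hat p(0)|+|(u_1)_{xx}|\le C\kappa .
\]
Let $e(t)=u_1(\gamma(t),t)$. By \eqref{eq:chord}, $e'=p\Hb'(p)-\Hb(p)$. For $0\le s\le t$, define the planar solutions
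\[
\Pi_s(x,t)=e(s)+p(s)(x-\gamma(s))-(t-s)\Hb(p(s)).
\]
They satisfy $\partial_s\Pi_s=\kappa\big[\gamma(s)+(t-s)\gamma'(s)-x\big]$, and the bracket is strictly decreasing in $s$. Set
\[
u=u_1\ \text{ for }y\le0,\qquad u=\max_{0\le s\le t}\Pi_s\ \text{ for }y\ge0 .
\]
The maximizer is unique. It is $s=t$ on $y=0$, and $s=0$ for $x\ge\gamma'(0)t$. On
\[
\mathcal O=\{(x,t):\ 0<t<1,\ \gamma(t)<x<\gamma'(0)t\}
\]
it is a smooth function $s(x,t)\in(0,t)$. Hence $u$ is continuous, is a $C^1$ solution away from $y=0$, and is smooth on $\mathcal O$.

On $y=0$, $u$ has a convex corner. A test function $\phi$ touching it from below has $\phi_x\in[\hat p,p]$ and $\phi_t+\gamma'\phi_x=e'$. Thus $\phi_t+\Hb(\phi_x)=H_p(\phi_x-p)\ge0$. So $u$ is the solution of \eqref{eq:eff} with $g=u(\cdot,0)$. Comparing slopes on the two sides of $y=0$, we also see that $u_1\le u$ and $\Pi_s\le u$ everywhere.

\medskip\noindent{\bf Step 3: The barrier.}
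Let $\Pi(x,t)=\Pi_t(x,t)=e(t)+p(t)y$. Then
\[
\Pi_t'(x,t):=\partial_t\Pi+\Hb(\partial_x\Pi)=-\kappa y,
\]
and $u_1-\Pi\ge c_1|y|$ for $y\le0$, with $c_1>0$ independent of $\kappa$. We may assume that $\kappa<c_1$.

Let $\rho=\eta_1\ep^{2/3}$ and $\delta=\eta_2\sqrt\rho$. Choose a smooth convex $\zeta\ge0$ such that $\zeta=0$ on $[\rho,\infty)$, $\zeta''=\delta/\rho$ on $[-\rho,\rho/2]$, and $|\zeta'|\le3\delta$. Define
\[
z=\max\{u_1-C_1\ep t,\ \phi\},\qquad\phi=\Pi+\tfrac14\kappa\rho t+\zeta(y).
\]
The first function satisfies the inequality for lower barriers if $C_1$ is large. For small $\ep$, $\phi$ does not realize the maximum when $y\le-\rho$. For small $\eta_2$,
\[
\phi_t+\Hb(\phi_x)=-\kappa y+\tfrac14\kappa\rho+H_{p(t)}(\zeta')\le-\kappa y+\tfrac12\kappa\rho .
\]
The right-hand side is nonpositive for $y\ge\rho/2$. For $-\rho\le y\le\rho/2$ it is at most $2\kappa\rho$, and $2\kappa\rho\le\ep\lambda\delta/\rho$ if $\eta_1$ is small. Hence $z$ is a lower barrier.

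We have $z\le u+C$ and $z(\cdot,0)\le g+C\delta\rho\le g+C\ep$. By Lemma \ref{lem:barrier},
\[
u^\ep(\cdot,s)\ge\Pi_s(\cdot,s)+\tfrac14\kappa\rho s-C\ep\qquad\text{for }0\le s\le1 .
\]
Applying the lemma once more, to the lower barrier $\Pi_s$ on $[s,1]$, gives $u^\ep\ge\Pi_s+\frac14\kappa\rho s-C\ep$ for $t\ge s$. For $(x,t)\in\mathcal O$, choose $s=s(x,t)>0$. Then
\[
u^\ep(x,t)-u(x,t)\ge\tfrac14\kappa\eta_1\,s(x,t)\,\ep^{2/3}-C\ep ,
\]
and the proof is complete.\qed

\section{Proof of Proposition \ref{prop:key}}\label{sec:key}

In this section, constants depend only on $K,L,\lambda,\Lambda$. Choose a cutoff $0\le\chi\le1$ that equals one on $I$, is supported in the interior of $2I$, and satisfies $d|\chi'|+d^2|\chi''|\le C$. We write $\chi$ also for the function $\chi(w(x,t))$. By \eqref{eq:rules} and Lemma \ref{lem:energy},
\begin{equation}\label{eq:cutoff}
\av{\alpha\chi_x^2}+\av{|\cG(\chi^2)|}\le\frac Cd .
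\end{equation}
Where $w\in2I$, we have $a_*'(w)=0$. On this set,
\[
\cG=\alpha\partial_x^2-\beta\partial_x-\partial_t,\qquad\beta_x=\Hb''(w)\,q .
\]

\subsection{The averaged velocity}
Let $\pi:\R\to3I$ be smooth and equal to the identity on $2I$, and put $\tilde\beta=\Hb'(\pi(w))$. The values of $\tilde\beta$ lie in an interval of length at most $B=3Khd$. Let $\beta_0$ be a point of this interval.

Let $\tilde\alpha$ be either $\alpha$, or a constant in $[\lambda\nu,\Lambda\nu]$ that equals $\alpha$ wherever $w\in2I$. For $\tau>0$, let $b$ be the bounded solution of the linear problem
\begin{equation}\label{eq:b}
b_t=\tilde\alpha b_{xx}-\tilde\beta b_x+\frac{\tilde\beta-b}\tau,\qquad b(\cdot,0)=\beta_0 .
\end{equation}
Thus $b$ is an average of $\tilde\beta$ along backward characteristics, over a time of order $\tau$. It is essential that the same function $\tilde\beta$ appears as the drift and as the source.

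\begin{lemma}\label{lem:b}
We have $|\tilde\beta-b|\le B$, and $J=1-\tau b_x$ is positive. If $\tilde\alpha$ is constant, then also
\begin{equation}\label{eq:logJ}
|\log J|\le C\log\left(2+\frac{\tau B^2}\nu\right).
\end{equation}
\end{lemma}

\begin{proof}
By the maximum principle, $b$ takes values in the same interval as $\tilde\beta$. Differentiating \eqref{eq:b} in $x$, we obtain
\begin{equation}\label{eq:J}
J_t=(\tilde\alpha J_x)_x-(\tilde\beta J)_x+\frac{1-J}\tau,\qquad J(\cdot,0)=1 .
\end{equation}
The coefficients are smooth and bounded, and both the source $1/\tau$ and the initial datum are positive. Hence $J>0$.

Now let $\tilde\alpha$ be constant. Passing to the frame moving with velocity $\beta_0$, and subtracting $\beta_0$ from $b$ and $\tilde\beta$, we may assume that $|b|,|\tilde\beta|\le B$. Put $\tau_0=c_0\nu/B^2$, with $c_0$ small. We use the fact that the derivative of the heat kernel of $\tilde\alpha\partial_x^2$ at time $s$ has $L^1$ norm at most $C(\nu s)^{-1/2}$.

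Apply Duhamel's formula to \eqref{eq:b} on $[(t-\tau_0)_+,t]$, recalling that $b_x=0$ initially. For $M=\sup|b_x|<\infty$ we get
\[
M\le\frac{CB}{\sqrt{\nu\tau_0}}+C\sqrt{\frac{\tau_0}\nu}\left(BM+\frac B\tau\right)
=C\sqrt{c_0}\left(\frac1{\tau_0}+M+\frac1\tau\right).
\]
For small $c_0$ this gives $J\le C(1+\tau/\tau_0)$.

Let $T(t,s)$ be the propagator of the equation $\phi_t=\tilde\alpha\phi_{xx}-(\tilde\beta\phi)_x$. It preserves positivity. For $0\le t-s\le\tau_0$, Duhamel's formula gives
\[
\|T(t,s)1-1\|_{L^\infty}\le C\sqrt{c_0}\sup_{s\le s'\le t}\|T(s',s)1\|_{L^\infty}.
\]
So $T(t,s)1\ge\frac12$ for small $c_0$. By \eqref{eq:J},
\[
J(t)=e^{-t/\tau}\,T(t,0)1+\frac1\tau\int_0^te^{-(t-s)/\tau}\,T(t,s)1\,ds\ge\tfrac12\big(1-e^{-\tau_0/\tau}\big).
\]
The two bounds on $J$ imply \eqref{eq:logJ}.
\end{proof}

\subsection{A weak form of Ole\u{\i}nik's inequality}

\begin{lemma}\label{lem:weak}
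For every $\theta\in[0,1]$ and every $s>0$,
\begin{equation}\label{eq:weak}
\av{\chi^2\one_{\{\beta_x>s\}}}\le\frac{Ch}{\sqrt\nu\,s^{3/2}} .
\end{equation}
\end{lemma}

\begin{proof}
Take $\tilde\alpha=\alpha$ and $\tau=2/s$ in \eqref{eq:b}, and let $e=\tilde\beta-b$. Where $\chi\ne0$ we have $\tilde\beta=\beta$ and $\cG b=-e/\tau$. By \eqref{eq:rules}, on this set,
\[
\cG e=\frac e\tau+\alpha\Hb'''(w)q^2-\Hb''(w)f_x .
\]
Put $\eta=\sqrt{\nu/\tau}$ and
\[
F(r)=\sqrt{\eta^2+r^2}-\eta+\frac{r^2}B .
\]
For $|r|\le B$ we have $0\le F\le2B$, $|F'|\le3$, $rF'\ge0$ and $F''\ge2/B$. In addition,
\begin{equation}\label{eq:F}
F''(r)\ge\frac c\eta\quad\text{if }|r|\le\eta,\qquad rF'(r)\ge c\eta\quad\text{if }|r|\ge\eta .
\end{equation}
With $F$ and its derivatives evaluated at $e$,
\begin{align*}
\cG(\chi^2F)={}&\chi^2\left(\alpha F''e_x^2+\frac{eF'}\tau\right)
+\chi^2F'\big(\alpha\Hb'''(w)q^2-\Hb''(w)f_x\big)\\
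&+F\,\cG(\chi^2)+4\alpha\chi\chi_xF'e_x .
\end{align*}
We apply $\av{\cdot}$ to this identity and estimate each term. The left-hand side contributes at most $4B\le Ch$, by \eqref{eq:dual}. The second term on the right contributes at most $C(h/d)\,d+Ch$, by Lemma \ref{lem:energy}. The third contributes at most $CB/d\le Ch$, by \eqref{eq:cutoff}. For the last term,
\[
|4\alpha\chi\chi_xF'e_x|\le\tfrac12\alpha\chi^2F''e_x^2+CB\,\alpha\chi_x^2,
\]
and \eqref{eq:cutoff} applies again. Altogether,
\begin{equation}\label{eq:cacc}
\av{\chi^2\left(\tfrac12\alpha F''(e)\,e_x^2+\frac{eF'(e)}\tau\right)}\le Ch .
\end{equation}

Suppose that $\chi\ne0$ and $\beta_x>2/\tau$ at some point. By Lemma \ref{lem:b}, $b_x<1/\tau$, so $e_x>1/\tau$ there. By \eqref{eq:F}, the expression in parentheses in \eqref{eq:cacc} is then at least
\[
c\min\left\{\frac\nu{\eta\tau^2},\frac\eta\tau\right\}=c\sqrt\nu\,\tau^{-3/2}.
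\]
This expression is nonnegative everywhere, so \eqref{eq:weak} follows.
\end{proof}

\subsection{Conclusion of the proof}
Since $\av1\le1$, Lemma \ref{lem:weak} yields
\begin{equation}\label{eq:plus}
\av{\chi^2(\beta_x)_+}\le\int_0^\infty\min\left\{1,\frac{Ch}{\sqrt\nu\,s^{3/2}}\right\}ds\le C\left(\frac{h^2}\nu\right)^{1/3}.
\end{equation}
On $\{w\in I\}$ we have $|\beta_x|\ge h|q|$. Dividing \eqref{eq:plus} by $h$ proves part (1) of Proposition \ref{prop:key}.

For part (2), let $\theta=1$ and $N=h^2d^3/\nu\ge1/K$. Now $\alpha=\nu a_*(w)$ is constant on $\{w\in2I\}$. Take $\tilde\alpha$ equal to this constant and $\tau=d$ in \eqref{eq:b}. By \eqref{eq:logJ}, $|\log J|\le C\log(2+N)$. Where $\chi\ne0$, equation \eqref{eq:J} reads $\cG J=\beta_xJ+(J-1)/d$. Hence, on this set,
\[
\cG\log J\le\beta_x+\frac1d-\alpha\frac{J_x^2}{J^2}.
\]
By the product rule and Young's inequality,
\begin{align*}
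\cG(\chi^2\log J)&\le\chi^2\left(\beta_x+\frac1d-\alpha\frac{J_x^2}{J^2}\right)+4\alpha\chi\chi_x\frac{J_x}J+\cG(\chi^2)\log J\\
&\le\chi^2\beta_x+\frac1d+4\alpha\chi_x^2+|\cG(\chi^2)|\,|\log J| .
\end{align*}
We apply $\av{\cdot}$ and use \eqref{eq:dual} and \eqref{eq:cutoff}. Since $N\ge1/K$,
\[
\av{\chi^2\beta_x}\ge-\frac Cd\log(2+N)\ge-\frac Cd\,N^{1/3}=-C\left(\frac{h^2}\nu\right)^{1/3}.
\]
Combined with \eqref{eq:plus}, this gives
\[
h\av{|q|\one_{\{w\in I\}}}\le\av{\chi^2|\beta_x|}=2\av{\chi^2(\beta_x)_+}-\av{\chi^2\beta_x}\le C\left(\frac{h^2}\nu\right)^{1/3},
\]
which is part (2).\qed

\begin{thebibliography}{99}

\bibitem{CCCPQ} A. D. Calderon, L. Chen, Y. Chen, S. Park, J. Qi, \emph{Sharp rates for homogenization of viscous Hamilton--Jacobi equations with power-law kinetic energy}, arXiv:2612.24880.

\bibitem{CD} L.-P. Chaintron, S. Daudin, \emph{Optimal rate of convergence in the vanishing viscosity for quadratic Hamilton--Jacobi equations}, preprint, 2025.

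\bibitem{Ch} K.-S. Cheng, \emph{A regularity theorem for a nonconvex scalar conservation law}, J. Differential Equations 61 (1986), 79--127.

\bibitem{CG} M. Cirant, A. Goffi, \emph{Convergence rates for the vanishing viscosity approximation of Hamilton--Jacobi equations: the convex case}, preprint, 2025.

\bibitem{CL} M. G. Crandall, P.-L. Lions, \emph{Two approximations of solutions of Hamilton--Jacobi equations}, Math. Comp. 43 (1984), 1--19.

\bibitem{Ev1} L. C. Evans, \emph{Periodic homogenisation of certain fully nonlinear partial differential equations}, Proc. Roy. Soc. Edinburgh Sect. A 120 (1992), 245--265.

\bibitem{Ev2} L. C. Evans, \emph{Adjoint and compensated compactness methods for Hamilton--Jacobi PDE}, Arch. Ration. Mech. Anal. 197 (2010), 1053--1088.

\bibitem{Ho} D. Hoff, \emph{The sharp form of Ole\u{\i}nik's entropy condition in several space variables}, Trans. Amer. Math. Soc. 276 (1983), 707--714.

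\bibitem{Jang} J. Jang, \emph{A convergence rate of periodic homogenization for forced mean curvature flow of graphs in the laminar setting}, arXiv:2303.17113.

\bibitem{Li} G. M. Lieberman, \emph{Second Order Parabolic Differential Equations}, World Scientific, 1996.

\bibitem{LTY} Z. Liu, H. V. Tran, Y. Yu, \emph{Sharp global and almost everywhere convergence rates for periodic homogenization of viscous quadratic Hamilton--Jacobi equations}, arXiv:2604.19948.

\bibitem{Ma} E. Marconi, \emph{Regularity estimates for scalar conservation laws in one space dimension}, J. Hyperbolic Differ. Equ. 15 (2018), 623--691.

\bibitem{Ol} O. A. Ole\u{\i}nik, \emph{Discontinuous solutions of non-linear differential equations}, Uspekhi Mat. Nauk 12 (1957), 3--73.

\bibitem{QSTY} J. Qian, T. Sprekeler, H. V. Tran, Y. Yu, \emph{Optimal rate of convergence in periodic homogenization of viscous Hamilton--Jacobi equations}, Multiscale Model. Simul. 22 (2024), 1558--1584.

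\bibitem{Qin} Qin, preprint, 2026, as described in \cite[Section 1.3]{CCCPQ}.

\bibitem{TTX} T. Tang, Z.-H. Teng, Z. Xin, \emph{Fractional rate of convergence for viscous approximation to nonconvex conservation laws}, SIAM J. Math. Anal. 35 (2003), 98--122.

\bibitem{Tr} H. V. Tran, \emph{Adjoint methods for static Hamilton--Jacobi equations}, Calc. Var. Partial Differential Equations 41 (2011), 301--319.

\end{thebibliography}

\end{document}
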